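\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A four-point proof]{A four-point proof that some large Banach spaces have no infinite equilateral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is equilateral if all its pairs of distinct points are equally far apart. Koszmider and Wark showed that infinite equilateral sets are absent from $\ell_1([0,1])$ under the norm $\|x\|_1+\|Tx\|$, whenever $T$ is a compact injective operator into a strictly convex space. We give a short proof, which consists of choosing four points and adding two inequalities. We also give a short proof of their theorem on operators with separable range, and remove its assumption that the cardinality is regular.
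\end{abstract}

\maketitle

\section{Introduction}

Given $r>0$, a subset $\Y$ of a Banach space is \emph{$r$-equilateral} if $\|x-y\|=r$ whenever $x,y\in\Y$ and $x\neq y$. An \emph{equilateral} set is one which has this property for some $r>0$.

Results of Brass \cite{brass} and Dekster \cite{dekster} provide equilateral sets of every finite size in each infinite dimensional Banach space. Infinite ones exist in spaces containing $c_0$ (Mercourakis and Vassiliadis \cite{mv}) and in infinite dimensional uniformly smooth spaces (Freeman, Odell, Sari and Schlumprecht \cite{foss}). They do not exist in general: Terenzi \cite{terenzi1,terenzi2} found renormings of $\ell_1$ without them, and Glakousakis and Mercourakis \cite{gm} adapted his method to other separable spaces.

For nonseparable spaces one asks about uncountable equilateral sets. Koszmider showed that their existence in all nonseparable $C(K)$ spaces is undecidable \cite{k-ck}. Nonseparable spaces without such sets were then constructed in ZFC by Koszmider \cite{k-spheres} and by Koszmider and Wark \cite{kw}. The examples of \cite{kw} generalize one of Terenzi's norms. For a set $\Gamma$ and a bounded operator $T$ from $\ell_1(\Gamma)$ into a Banach space $\X$, put
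\[
\|x\|_T=\|x\|_1+\|Tx\|_\X \qquad (x\in\ell_1(\Gamma)).
\]
The purpose of this note is to give a simpler proof of the following result, which for $\Gamma=[0,1]$ is Theorem 1 of \cite{kw}.

\begin{theorem}\label{infinite}
Let $T$ be a compact injective operator from $\ell_1(\Gamma)$ into a strictly convex Banach space $\X$. Then every equilateral subset of $(\ell_1(\Gamma),\|\cdot\|_T)$ is finite.
\end{theorem}

Applying this to the operator of Lemma \ref{operator} gives the main consequence drawn in \cite{kw}.

\begin{corollary}\label{continuum}
Some Banach space of density continuum has only finite equilateral sets.
\end{corollary}

The only earlier proof of Theorem \ref{infinite} known to us is that of \cite{kw}, which builds on Terenzi's arguments. It restricts to countably many coordinates, extracts a pointwise convergent sequence $(x_n)$ from the equilateral set and moves the origin to its limit. It then shows that $\|x_n\|_1$ tends to half of the common distance, computes the distance from each $Tx_n$ to $z=\lim Tx_n$, and finally deduces that the $x_n$ lie in a plane.

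We omit all of these steps, and instead find four distinct points with
\begin{equation}\label{four}
\|a-b\|_T+\|x-y\|_T<\|a-x\|_T+\|b-y\|_T,
\end{equation}
which no equilateral set can contain. Two ideas are retained from \cite{kw}: strict convexity is applied at a limit point $z$ of the images under $T$, and the $\ell_1$ norm is almost additive on almost disjointly supported vectors. The simplification comes from applying the second, standard, fact to the \emph{differences} $a-b$ and $x-y$. Their $\|\cdot\|_T$ norms are known in advance, and the pigeonhole principle makes them almost disjointly supported. So no centre of the equilateral set has to be found, and no radius has to be computed.

The proof is in Section 3. In Section 4 we treat the other theorem of \cite{kw}. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$, and \emph{$(r+)$-separated} if they are at distance greater than $r$.

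\begin{theorem}\label{uncountable}
Let $T$ be a bounded injective operator from $\ell_1(\Gamma)$ into a Banach space $\X$, with separable range, and let $r>0$. Then every uncountable $r$-separated set $\Y$ in $(\ell_1(\Gamma),\|\cdot\|_T)$ contains an $(r+)$-separated set of cardinality $|\Y|$. Consequently, all equilateral sets in this space are countable.
\end{theorem}

For $\Gamma=[0,1]$ and regular $|\Y|$ this is Theorem 3 of \cite{kw}. Our proof keeps their lower bound $r/2$ for the norms of tails, but obtains it by a direct count.

\section{Preliminaries and notation}

Scalars are real, operators are linear, and $\N=\{1,2,\dots\}$. The norm of $\X$ is written $\|\cdot\|$. For $x\in\ell_1(\Gamma)$, the set $\supp(x)=\{t\in\Gamma: x(t)\neq0\}$ is countable. For $A\subseteq\Gamma$, the vector $x|A$ agrees with $x$ on $A$ and vanishes elsewhere. Since $\|x\|_1\leq\|x\|_T\leq(1+\|T\|)\|x\|_1$, the norm $\|\cdot\|_T$ is complete and gives the same density as $\|\cdot\|_1$. For $\Gamma=[0,1]$ this density is continuum.

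Strict convexity of $\X$ means that nonzero $p,q\in\X$ satisfy $\|p+q\|<\|p\|+\|q\|$ unless $p$ is a positive multiple of $q$. The space $\ell_2$ has this property.

The following construction, taken from \cite{kw}, is needed only for Corollary \ref{continuum}.

\begin{lemma}\label{operator}
Some compact operator $T:\ell_1([0,1])\to\ell_2$ is injective.
\end{lemma}

\begin{proof}
List the open intervals with rational endpoints as $(I_k)_{k\in\N}$, and let
\[
(Tx)(k)=2^{-k}\sum_{t\in I_k\cap[0,1]}x(t).
\]
The unit ball is mapped into the compact set $\{\xi\in\ell_2:|\xi(k)|\leq2^{-k}\text{ for all }k\}$. As the intervals shrink to a point $t\in[0,1]$, the sums of $x$ over them tend to $x(t)$. Hence $Tx=0$ forces $x=0$.
\end{proof}

\section{Proof of the main result}

\noindent{\bf Theorem \ref{infinite}.} {\it Let $T$ be a compact injective operator from $\ell_1(\Gamma)$ into a strictly convex Banach space $\X$. Then every equilateral subset of $(\ell_1(\Gamma),\|\cdot\|_T)$ is finite.}

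\begin{proof}
Let $\Y$ be infinite and $r$-equilateral. It is bounded, so $T[\Y]$ is infinite and relatively compact, and has an accumulation point $z\in\X$.

Take three points of $\Y$ whose images differ from $z$. Three nonzero vectors cannot be pairwise negative multiples of one another, so for two of these points, $a$ and $b$, the vector $Ta-z$ is not a positive multiple of $z-Tb$. By strict convexity,
\[
\delta=\|Ta-z\|+\|z-Tb\|-\|Ta-Tb\|>0.
\]

Put $\varepsilon=\delta/8$ and $u=a-b$, and fix a finite $F\subseteq\Gamma$ with $\|u|(\Gamma\setminus F)\|_1<\varepsilon$. Infinitely many points of $\Y\setminus\{a,b\}$ are mapped by $T$ to within $\varepsilon$ of $z$, and their restrictions to $F$ are bounded in a finite dimensional space. So two of them, $x\neq y$, have a difference $v=x-y$ with $\|v|F\|_1<\varepsilon$.

For each $t\in\Gamma$ we have $|u(t)|+|v(t)|\leq|u(t)-v(t)|+2\min(|u(t)|,|v(t)|)$, and the minima sum to less than $2\varepsilon$. Since $u-v=(a-x)-(b-y)$, summing over $t$ gives
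\begin{equation}\label{first}
\|a-b\|_1+\|x-y\|_1<\|a-x\|_1+\|b-y\|_1+4\varepsilon.
\end{equation}
Since $Tx$ and $Ty$ are within $\varepsilon$ of $z$, we also have
\begin{equation}\label{second}
\begin{aligned}
\|Ta-Tb\|+\|Tx-Ty\|&<\|Ta-z\|+\|Tb-z\|-\delta+2\varepsilon\\
&<\|Ta-Tx\|+\|Tb-Ty\|-4\varepsilon.
\end{aligned}
\end{equation}
The sum of \eqref{first} and \eqref{second} is \eqref{four}. As $a,b,x,y$ are distinct points of $\Y$, it reads $2r<2r$, a contradiction.
\end{proof}

\begin{remark}
Until the last sentence we used only that $\Y$ is infinite and bounded. Thus every infinite bounded subset of the space contains four distinct points satisfying \eqref{four}.
\end{remark}

\begin{remark}
Strict convexity served only to find $a,b$ with $\delta>0$. It can be weakened to the assumption that the unit sphere of $\X$ contains no infinite $2$-equilateral set. Indeed, if $p,q\neq0$ and $\|p-q\|=\|p\|+\|q\|$, then a norming functional of $p-q$ shows that $p/\|p\|$ and $q/\|q\|$ are at distance $2$. So if no pair had $\delta>0$, the normalizations of the nonzero vectors $Ta-z$, $a\in\Y$, would form such a set.

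Some assumption on $\X$ is necessary. The operator on $\ell_1$ given by $Te_n=2^{-n}e_n$ is compact and injective, while the vectors $e_n/(1+2^{-n})$ are $2$-equilateral for $\|\cdot\|_T$.
\end{remark}

\section{Injective operators with separable range}

Nothing in this section is needed for Theorem \ref{infinite}. We use the following case of Hajnal's free set theorem \cite{hajnal}: \emph{if $\kappa$ is an uncountable cardinal and $f(\beta)$ is a finite subset of $\beta$ for each $\beta<\kappa$, then there is $H\subseteq\kappa$ of cardinality $\kappa$ such that $\alpha\notin f(\beta)$ for all $\alpha,\beta\in H$.} For regular $\kappa$, the case considered in \cite{kw}, this is immediate. Recursively colour each $\beta$ with a natural number not used on $f(\beta)$, and take a colour class of cardinality $\kappa$.

\medskip

\noindent{\bf Theorem \ref{uncountable}.} {\it Let $T$ be a bounded injective operator from $\ell_1(\Gamma)$ into a Banach space $\X$, with separable range, and let $r>0$. Then every uncountable $r$-separated set $\Y$ in $(\ell_1(\Gamma),\|\cdot\|_T)$ contains an $(r+)$-separated set of cardinality $|\Y|$. Consequently, all equilateral sets in this space are countable.}

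\begin{proof}
Let $\kappa=|\Y|$.

\begin{claim}\label{tail}
If $A\subseteq\Gamma$ and $|A|<\kappa$, then $\|x|(\Gamma\setminus A)\|_1\geq r/2$ for some $x\in\Y$.
\end{claim}

\noindent{\it Proof of the Claim.}
Otherwise $\Y$ is the union of the sets
\[
\Y_n=\{x\in\Y:\|x|(\Gamma\setminus A)\|_1\leq r/2-1/n\},\qquad n\in\N.
\]
Distinct $x,y\in\Y_n$ satisfy $\|(x-y)|A\|_1+\|Tx-Ty\|\geq2/n$. So $x\mapsto(x|A,Tx)$ maps $\Y_n$ injectively onto a $(2/n)$-separated subset of $\ell_1(A)\oplus_1T[\ell_1(\Gamma)]$. That space has density at most $\max(|A|,\omega)$. Hence $|\Y|\leq\max(|A|,\omega)<\kappa$, a contradiction which proves the claim.

\medskip

We choose $x_\alpha\in\Y$ for $\alpha<\kappa$ by recursion. The set $A_\alpha=\bigcup_{\xi<\alpha}\supp(x_\xi)$ has cardinality less than $\kappa$, so by Claim \ref{tail} we can pick $x_\alpha$ with
\[
m_\alpha=\|x_\alpha|(\Gamma\setminus A_\alpha)\|_1\geq r/2.
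\]
We make this inequality strict whenever that is possible. The sets $B_\alpha=\supp(x_\alpha)\setminus A_\alpha$ are nonempty and pairwise disjoint. If $\alpha<\beta$, then $x_\alpha$ vanishes on $B_\beta$, and in particular $x_\alpha\neq x_\beta$. Using the injectivity of $T$ and then restricting to $B_\alpha\cup B_\beta$, we get
\begin{equation}\label{tails}
\|x_\alpha-x_\beta\|_T>\|x_\alpha-x_\beta\|_1\geq m_\alpha+m_\beta-\|x_\beta|B_\alpha\|_1.
\end{equation}

Suppose first that $m_\theta=r/2$ for some $\theta<\kappa$. Then $\|x|(\Gamma\setminus A_\theta)\|_1\leq r/2$ for all $x\in\Y$. For $\theta\leq\alpha<\beta$, the sets $B_\alpha$ and $B_\beta$ are disjoint subsets of $\Gamma\setminus A_\theta$, and $\|x_\beta|B_\beta\|_1\geq r/2$. Hence $x_\beta|B_\alpha=0$. By \eqref{tails}, the set $\{x_\alpha:\theta\leq\alpha<\kappa\}$ is $(r+)$-separated.

Otherwise $m_\beta>r/2$ for every $\beta<\kappa$. As the $B_\alpha$ are disjoint, each set
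\[
f(\beta)=\{\alpha<\beta:\|x_\beta|B_\alpha\|_1>m_\beta-r/2\}
\]
is finite. Let $H$ be given by the free set theorem. By \eqref{tails}, the set $\{x_\alpha:\alpha\in H\}$ is $(r+)$-separated.

The last assertion follows because an $r$-equilateral set is $r$-separated and has no two points at distance greater than $r$.
\end{proof}

\end{document}
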